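\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\HR}{\mathbf{HR}}
\newcommand{\SR}{\mathbf{SR}}
\newcommand{\Hopf}{\mathrm{Hopf}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dth}{d_{\mathrm{Th}}}

\title{Harmonic stretch lines and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan and Wolf proved that an ordered pair of distinct points of Teichm\"uller space lies on exactly one harmonic stretch line, that is, one Thurston geodesic arising as a limit of harmonic map rays. They also proved that the harmonic map rays through a fixed surface converge as their base point runs out along a dual ray. We give short proofs of both theorems. Each is reduced to an area inequality on the closed surface. The proofs use no Jenkins--Serrin theory, no polygonal regions of Minsky, and no existence theory for harmonic maps to crowned surfaces.
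\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A harmonic map ray is obtained by fixing a Riemann surface and scaling the Hopf differential of a harmonic map defined on it. Pan and Wolf \cite{PW} discovered that these rays become geodesics of Thurston's metric as the Riemann surface degenerates, and that this singles out one geodesic from any point to any other. The main difficulty is to show that two subsequential limits are equal.

We view everything on the fixed hyperbolic target $Y=(S,g)$. There the degenerating complex structures subconverge off a geodesic lamination, and the limit complex structure determines the limit geodesic. A lamination has zero area, so it suffices to compare two limit complex structures almost everywhere. Integral inequalities do this. Along a dual ray, a certain area decreases, and its decrement controls the change of complex structure. Two limits that pass through $Y$ and $Z=(S,h)$ give two maps $Y\to Z$ with the least Lipschitz constant $L$. We compare them with their midpoint by means of the concave functional $u\mapsto\int\sqrt{\det(L^2g-u^*h)}$.

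\subsection{Harmonic map rays and harmonic stretch lines}
Let $S$ be a closed oriented surface of genus at least two, with Teichm\"uller space $\T(S)$. Write $\Hopf(X,Y)$ for the Hopf differential of the harmonic map from a Riemann surface $X$ to a hyperbolic surface $Y$. For a holomorphic quadratic differential $\Phi\ne0$ on $X$, the \emph{harmonic map ray} $\HR_{X,\Phi}$ is defined by
\[
\Hopf(X,\HR_{X,\Phi}(s))=s\Phi,\qquad s>0 .
\]
We denote it by $\HR_{X,Y}$ when $\Phi=\Hopf(X,Y)$. Given $Y$ and a measured lamination $\mu\neq0$, the \emph{harmonic map dual ray} is the family $X_t$, $t>0$, for which $\Hopf(X_t,Y)$ has horizontal measured foliation $t\mu$; see \cite{W98}. We write $\SR_{Y,\mu}$ for Thurston's stretch ray along a maximal lamination $\mu$.

\begin{theorem}[{\cite[Theorem 1.1]{PW}}]\label{thm:conv}
Let $X_t$ be the harmonic map dual ray of $Y$ and $\mu$. As $t\to\infty$, the rays $\HR_{X_t,Y}$ converge locally uniformly to a Thurston geodesic. If $\mu$ is maximal, the limit agrees on $[1,\infty)$ with $\SR_{Y,\mu}$.
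\end{theorem}

A \emph{harmonic stretch line} is a path $(0,\infty)\to\T(S)$ that is a locally uniform limit of rays $\HR_{X_n,\Phi_n}$ with $X_n$ divergent in $\T(S)$. Lines that differ by a change of parameter $s\mapsto cs$ are identified. The definition in \cite{PW} also asks that the limit be piecewise harmonic. This holds automatically (Remark~\ref{rmk:def}).

\begin{theorem}[{\cite[Theorem 1.6]{PW}}]\label{thm:unique}
If $Y,Z\in\T(S)$ are distinct, then exactly one harmonic stretch line passes first through $Y$ and then through $Z$.
\end{theorem}

The approximating rays in Theorem~\ref{thm:unique} are not required to pass through $Y$ or $Z$. We do not treat the results of \cite{PW} on Teichm\"uller rays, disks, or the Thurston boundary.

\subsection{Previous results}
The only earlier proofs we know are those in \cite[Sections 4--8 and 12]{PW}. They rest on Minsky's polygonal regions and train track estimates \cite{Min}, on Gupta's work on crowned surfaces (see \cite{Gup}), and on a Jenkins--Serrin theorem for graphs with values in trees. The theory is developed further in \cite{PW2}.

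Several of our ingredients have antecedents.
\begin{itemize}
\item The existence half of Theorem~\ref{thm:unique} is proved as in \cite{PW}, with Tholozan's difference of energies \cite{Tho}. That a harmonic stretch line maximizes such a difference is an insight of \cite[Section 12]{PW}. Proposition~\ref{prop:max} is a version of it with a larger class of competitors.
\item The link between that difference and spacelike maximal surfaces is used in \cite{Sag}. Concavity of the area of weakly spacelike graphs is classical in codimension one \cite{BaS}.
\item Lemma~\ref{lem:mono} combines the length--area method \cite{Str} with the comparison of unit normals that underlies uniqueness proofs for minimal graphs, as in \cite{JS} and \cite[Section 5]{PW}.
\item Lemma~\ref{lem:H} is essentially in \cite{W89}, and Lemma~\ref{lem:taut} is in \cite{Thu,GK}. Lemma~\ref{lem:glue} is a form of the rigidity behind shear coordinates \cite{Thu,Bon96}. The removal of loops in Lemma~\ref{lem:excess} is a familiar device from Aubry--Mather theory. We prove all of these.
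\end{itemize}
One general tool that we quote is the equivariant Kirszbraun--Valentine extension theorem of Gu\'eritaud and Kassel. It is used once, for Theorem~\ref{thm:unique}.

\subsection{Organization of the paper}
Section~\ref{sec:back} collects background. Section~\ref{sec:compact} constructs subsequential limits, and Section~\ref{sec:rigid} shows that a limit is determined by its complex structure. Sections~\ref{sec:conv} and~\ref{sec:unique} prove Theorems~\ref{thm:conv} and~\ref{thm:unique}, and are independent of each other.

\section{Definitions and background}\label{sec:back}

All maps between marked surfaces are homotopic to the change of marking. A map and its equivariant lift are denoted by the same letter.

\subsection{Harmonic maps}\label{ss:harm}
We use the following classical facts; see \cite{W89,DW}. The harmonic map $X\to Y$ is a diffeomorphism and minimizes energy among Lipschitz maps. Its energy $E(X,Y)$ is a proper $C^1$ function of $X\in\T(S)$, whose differential is a fixed nonzero multiple of $\Hopf(X,Y)$. The differential $\Hopf(X,Y)$ is continuous in $(X,Y)$, and for fixed $X$ it identifies $\T(S)$ with the space of holomorphic quadratic differentials on $X$.

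Write $\Phi=\phi\,dz^2$. The hyperbolic metric of $\HR_{X,\Phi}(s)$ pulls back to a metric $g_s$ on $X$, with
\begin{equation}\label{eq:bochner}
\begin{gathered}
g_s=s\Phi+s\overline\Phi+\Big(H_s+\frac{s^2|\phi|^2}{H_s}\Big)|dz|^2,\\
\Delta\log H_s=2\Big(H_s-\frac{s^2|\phi|^2}{H_s}\Big),\qquad
k_s:=\frac{s|\phi|}{H_s}<1 .
\end{gathered}
\end{equation}
Here $H_s|dz|^2$ is a smooth conformal metric, $\Delta=\partial_x^2+\partial_y^2$, and $k_s$ is the modulus of the Beltrami coefficient of $g_s$. Away from the zeros of $\Phi$, put $k_s=e^{-2w_s}$. In a natural coordinate, where $\phi=1$, we have
\begin{equation}\label{eq:natural}
g_s=4s(\cosh^2w_s\,dx^2+\sinh^2w_s\,dy^2),\qquad \Delta w_s=2s\sinh 2w_s .
\end{equation}

\begin{lemma}\label{lem:H}
If $0<s<t$, then $H_s\le H_t<\frac ts H_s$. Consequently $\frac ts g_s-g_t$ is a positive definite conformal metric on $X$, and $0<w_s-w_t\le\frac12\log\frac ts$.
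\end{lemma}

\begin{proof}
Put $q=H_t/H_s$ and $\kappa=t/s$. Then
\begin{equation}\label{eq:q}
\Delta\log q=2H_s\big(q-\kappa^2k_s^2/q-1+k_s^2\big).
\end{equation}
The bracket is strictly increasing in $q$. It is nonpositive at $q=1$, and equals $(\kappa-1)(1-k_s^2)>0$ at $q=\kappa$. Evaluating at the minimum and the maximum of $q$ gives $1\le q<\kappa$. The rest follows because $H\mapsto H+|\phi|^2/H$ is increasing for $H>|\phi|$, and $H_s/s>H_t/t>|\phi|$.
\end{proof}

\subsection{Laminations and Lipschitz maps}\label{ss:lam}
A geodesic lamination on a closed hyperbolic surface has zero area, finitely many complementary regions, and finitely many minimal sublaminations. Its tangent line field is Lipschitz, and it meets each transverse geodesic arc in a set of Hausdorff dimension zero \cite{BiS,Bon01}. A change of marking induces a H\"older homeomorphism of the circles at infinity.

The Thurston distance $\dth(Y,Z)$ is the logarithm of the infimum of the Lipschitz constants of homeomorphisms $Y\to Z$. It is positive for $Y\ne Z$ \cite{Thu}. Its forward and backward balls define the usual topology and have compact closure \cite{PT}.

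For $c>0$, a \emph{$c$-stretch} of a lamination $\lambda\subset Y$ is a homeomorphism $u:Y\to Z$ such that $u$ or $u^{-1}$ is Lipschitz, and $u$ maps each leaf onto a geodesic, multiplying arclength by $c$. For maximal $\lambda$ and $s\ge1$, Thurston's stretch map $Y\to\SR_{Y,\lambda}(s)$ is a Lipschitz $\sqrt s$-stretch of $\lambda$ \cite{Thu}.

Let $v:Y\to Z$ be $L$-Lipschitz. A geodesic or geodesic segment in $\widetilde Y$ is \emph{taut} if $v$ multiplies all distances along it by $L$.

\begin{lemma}\label{lem:taut}
If $L>1$, the complete taut geodesics form a (possibly empty) geodesic lamination.
\end{lemma}

\begin{proof}
They form a closed invariant set. Suppose that two of them cross at an angle $2\alpha\in(0,\pi)$, and let $2\beta\in[0,\pi]$ be the angle between their images. The points at distance $R$ from the vertex on the two sides of the angle are at distance $d$, where $\sinh(d/2)=\sinh R\sin\alpha$. Hence $\sinh(LR)\sin\beta\le\sinh(Ld/2)$. Letting $R\to\infty$ gives $\sin\beta\le\sin^L\alpha$. The supplementary angle gives $\cos\beta\le\cos^L\alpha$. Thus $1\le\sin^{2L}\alpha+\cos^{2L}\alpha<1$, a contradiction.
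\end{proof}

\begin{theorem}[{\cite[Theorem 1.6]{GK}}]\label{thm:GK}
Let $Y,Z\in\T(S)$ and $L\ge1$. Every equivariant $L$-Lipschitz map from a nonempty invariant subset of $\widetilde Y$ to $\widetilde Z$ extends to an equivariant $L$-Lipschitz map $\widetilde Y\to\widetilde Z$.
\end{theorem}

\section{Compactness of harmonic map rays}\label{sec:compact}

In this section we construct subsequential limits. All the estimates come from the metric $\rho=H_1|dz|^2$. By \eqref{eq:bochner}, its curvature is $k_1^2-1\in[-1,0)$, and
\begin{equation}\label{eq:rho}
(1-k_1)^2\rho\le g_1\le4\rho .
\end{equation}

\begin{lemma}\label{lem:chart}
Every point of $X$ is the center of a holomorphically immersed unit disk $\mathbb D$ in which $e^{-1/2}\le H_1\le1$. In these charts $\phi$, $\log H_s$ and all their derivatives are bounded on compact subsets of $\mathbb D$, independently of $X$, $\Phi$ and the point.
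\end{lemma}

\begin{proof}
On the unit $\rho$-ball about the point in $\widetilde X$, solve $\Delta_\rho f=k_1^2-1$ with zero boundary values. The distance $r$ to the center satisfies $\Delta_\rho r^2\ge4$. So $-f$ and $f+r^2/4$ are subharmonic, and $0\le f\le1/4$. The metric $e^{2f}\rho$ is flat and at least $\rho$. Its exponential map is therefore defined on $\mathbb D$, and gives a chart with $H_1=e^{-2f}$. In this chart $|\phi|\le1$, and $|\log H_s|\le\frac12+|\log s|$ by Lemma~\ref{lem:H}. Now apply Cauchy's estimates, and interior elliptic estimates for \eqref{eq:bochner}.
\end{proof}

Objects attached to a sequence $(X_n,\Phi_n)$ carry an extra index $n$.

\begin{lemma}\label{lem:flat}
Let $p_n\in X_n$, and suppose that $k_{n,s}(p_n)\to1$ for one value of $s$. Then the $|\Phi_n|$-distance from $p_n$ to the zeros of $\Phi_n$ tends to infinity. In natural coordinates on $\widetilde X_n$ centered at $p_n$, we have $w_{n,t}\to0$ in $C^\infty_{\rm loc}(\mathbb C)$ for every $t>0$.
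\end{lemma}

\begin{proof}
After rescaling $\Phi_n$ we may take $s=1$. Consider any subsequential limit in the charts of Lemma~\ref{lem:chart} at $p_n$. It has $w_1\ge0$ and $w_1(0)=0$, and where $\phi\neq0$ it satisfies
\[
\Delta w_1=H_1(1-e^{-4w_1})\le4w_1 .
\]
By the strong maximum principle the closed set $\{k_1=1\}$ is open, so it is all of $\mathbb D$. Hence $k_{n,1}\to1$ uniformly on the $\rho_n$-ball of radius $1/4$ about $p_n$. Repeating the argument at points of this ball, we get the same conclusion on balls of any fixed radius.

Since $|\Phi_n|=k_{n,1}\rho_n$, the first assertion follows, and $w_{n,1}\to0$ locally uniformly on $\mathbb C$. By Lemma~\ref{lem:H} and \eqref{eq:natural}, the functions $w_{n,t}$ subconverge smoothly, and each limit is bounded and subharmonic on $\mathbb C$. Such a limit is constant, and \eqref{eq:natural} forces the constant to be zero.
\end{proof}

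\begin{proposition}\label{prop:compact}
Suppose that $X_n$ diverges and $\HR_{X_n,\Phi_n}(1)\to Y=(S,g)$. Realize $(X_n,\Phi_n)$ on $S$ so that $g_{n,1}\to g$ smoothly. After passing to a subsequence, the following hold.
\begin{enumerate}[(i)]
\item The rays converge locally uniformly on $(0,\infty)$ to a path $Y(s)$, and $\dth(Y(s),Y(t))=\frac12\log\frac ts$ for $s<t$.
\item The functions $k_{n,1}$ converge uniformly on $S$ to a function $k_1$, and $\lambda=\{k_1=1\}$ is a nonempty geodesic lamination of $Y$.
\item On $\Omega=S\setminus\lambda$, the data $X_n,\Phi_n,H_{n,s},g_{n,s}$ converge locally smoothly to data $X,\Phi,H_s,g_s$ that satisfy \eqref{eq:bochner} and the conclusions of Lemma~\ref{lem:H}. For every $s$, we have $k_s(p)\to1$ as $p\to\lambda$.
\item For every $s$ there is a $\sqrt s$-stretch $u_s:Y\to Y(s)$ of $\lambda$ that is smooth on $\Omega$ and pulls the hyperbolic metric back to $g_s$ there. For $s\geq1$ it is $\sqrt s$-Lipschitz.
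\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: taking limits.}
Lemma~\ref{lem:H} bounds the distance from time $s$ to time $t>s$ on each ray by $\frac12\log\frac ts$. So the rays subconverge by the Arzel\`a--Ascoli theorem.

Lemma~\ref{lem:chart} shows that $k_{n,1}$ is uniformly Lipschitz for $\rho_n$. By \eqref{eq:rho}, the function $(1-k_{n,1})^2$ is then uniformly Lipschitz for $g_{n,1}$. Thus $k_{n,1}$ subconverges uniformly, which defines $k_1$, $\lambda$ and $\Omega$.

At the points of a compact subset of $\Omega$, the metrics $g_{n,1}$ and $\rho_n$ are uniformly comparable. Lemma~\ref{lem:chart} therefore bounds all $g_{n,1}$-covariant derivatives of $\rho_n$, $\Phi_n$ and $\log(H_{n,s}/H_{n,1})$ there. A diagonal argument gives smooth convergence for rational $s$, and Lemma~\ref{lem:H} extends it to all $s$. Since $X_n$ diverges, $\lambda\ne\emptyset$.

Lemma~\ref{lem:flat} shows that $k_s<1$ on $\Omega$. The inequality $H_t\le\frac tsH_s$ remains strict, since equality at a point would give a maximum of $q$ that violates \eqref{eq:q}. If $p_j\in\Omega$ tends to $\lambda$, choose $n_j\to\infty$ with $|k_{n_j,s}(p_j)-k_s(p_j)|\to0$. Then $k_{n_j,1}(p_j)\to1$, so $k_s(p_j)\to1$ by Lemma~\ref{lem:flat}. This proves (iii).

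\smallskip
\textbf{Step 2: the maps $u_s$ for $s>1$.}
Represent $\HR_{X_n,\Phi_n}(s)\to Y(s)$ by smoothly convergent metrics $h_n\to h$ on $S$. Let $u_n$ be the diffeomorphism isotopic to the identity with $u_n^*h_n=g_{n,s}$. It is $\sqrt s$-Lipschitz from $g_{n,1}$ to $h_n$. So the $u_n$ subconverge uniformly to a $\sqrt s$-Lipschitz map $u$.

On $\Omega$ the $u_n$ are isometries between smoothly convergent metrics, so they converge smoothly, and $u^*h=g_s$. If $B$ is a small ball about $p\in\Omega$, then $u_n(B)$ contains a fixed neighborhood of $u(p)$ for large $n$. As $u_n$ is injective, we conclude that $u^{-1}(u(p))=\{p\}$.

Now let $p\in\lambda$, and consider the horizontal trajectory of $\Phi_n$ through $p$. By \eqref{eq:natural}, its speed and its geodesic curvature for $g_{n,t}$ are
\[
2\sqrt t\cosh w_{n,t}\qquad\text{and}\qquad\frac{|\partial_yw_{n,t}|}{2\sqrt t\cosh w_{n,t}} .
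\]
By Lemma~\ref{lem:flat}, these tend to $2\sqrt t$ and $0$ on arbitrarily long segments. Taking $t=1$ and $t=s$, we see that the trajectories subconverge to a complete geodesic through $p$ that is taut for $u$. No taut geodesic meets $\Omega$, because $g_s<sg$ there. So $\lambda$ is the lamination of Lemma~\ref{lem:taut}, which proves (ii).

Distinct leaves of $\widetilde\lambda$ have distinct, unlinked pairs of endpoints. The same is then true of their images, which are therefore disjoint. Hence $u$ is injective, and we may take $u_s=u$.

Any map homotopic to $u$ lifts to within bounded distance of $u$. Restricting it to a taut geodesic shows that its Lipschitz constant is at least $\sqrt s$. So $\dth(Y,Y(s))=\frac12\log s$, and rescaling $\Phi_n$ gives (i).

\smallskip
\textbf{Step 3: the maps $u_s$ for $s<1$.}
Define $u_n$ as before, and apply Steps 1 and 2 to $(X_n,s\Phi_n)$ at time $1/s$. The maps $u_n^{-1}$ subconverge to a Lipschitz $s^{-1/2}$-stretch $Y(s)\to Y$ of the lamination on which $k_{n,s}\circ u_n^{-1}\to1$. By Lemma~\ref{lem:flat}, the image of that lamination is $\lambda$. Let $u_s$ be the inverse of this stretch.
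\end{proof}

\section{Identifying limits of harmonic map rays}\label{sec:rigid}

Our aim here is to recover the path $Y(s)$ from the complex structure $X$. We first show that nothing is lost along the lamination.

\begin{lemma}\label{lem:glue}
Let $u:Y\to Z$ and $u':Y\to Z'$ be $c$-stretches of a nonempty lamination $\lambda$. Suppose that for each component $P$ of $\widetilde Y\setminus\widetilde\lambda$ there is an orientation-preserving isometry $I_P:\widetilde Z\to\widetilde Z'$ with $u'=I_P\circ u$ on $\partial P$. Then all the $I_P$ are equal to one equivariant isometry. In particular $Z=Z'$ in $\T(S)$.
\end{lemma}

\begin{proof}
We claim that $u$, and likewise $u'$, is locally H\"older on $\widetilde\lambda$. This needs proof only when $u^{-1}$ is Lipschitz, say with constant $M$. Let $p,q$ lie in a compact part of $\widetilde\lambda$, at distance $\delta$. The endpoints of their leaves are $O(\delta)$ apart. So the endpoints of the image leaves are $O(\delta^a)$ apart, for a fixed $a\in(0,1]$. Hence some point $q_1$ on the leaf of $q$ has $d(u(p),u(q_1))\le C\delta^a$. The claim follows from
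\[
d(u(q_1),u(q))=c\,d(q_1,q)\le c(MC\delta^a+\delta).
\]

For $p\in\widetilde\lambda$, let $I(p)$ be the unique orientation-preserving isometry with $u'=I(p)\circ u$ on the leaf of $p$. For $p\in P$, put $I(p)=I_P$. Then $I$ is constant on each leaf and on the closure of each $P$.

Let $\tau$ be a geodesic segment meeting $\widetilde\lambda$ transversely. For $p\in\tau\cap\widetilde\lambda$, let $p^+$ be the point at distance one along the leaf of $p$, on a fixed side of $\tau$. The map $p\mapsto p^+$ is Lipschitz, and $I(p)$ depends smoothly on the images of $p$ and $p^+$ under $u$ and $u'$. Thus $I$ is H\"older on $\tau\cap\widetilde\lambda$. It is constant on the closure of each complementary interval, so it is continuous on $\tau$. The set $I(\tau)=I(\tau\cap\widetilde\lambda)$ is therefore connected and has Hausdorff dimension zero. It is a single point.

So $I$ is constant on $\widetilde Y$. It is equivariant because $u$ and $u'$ are.
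\end{proof}

\begin{proposition}\label{prop:rigid}
Consider two limits as in Proposition~\ref{prop:compact}, with the same $(S,g)$, and mark the second by primes. If $X=X'$ on $\Omega\cap\Omega'$, then $Y(s)=Y'(s)$ for all $s>0$.
\end{proposition}

\begin{proof}
The function $k_1$ is determined by $g$ and $X$. So $k_1=k_1'$ on the dense set $\Omega\cap\Omega'$, and hence on $S$. Therefore $\lambda=\lambda'$. Also $\Phi=\Phi'$, since each is the $(2,0)$-part of $g$.

Near $\lambda$ we have $\log(H_s/H_s')=\log(k_s'/k_s)$, which tends to zero at $\lambda$. The right side of the differential equation in \eqref{eq:bochner} is strictly increasing in $H_s$. So $\log(H_s/H_s')$ has no positive maximum and no negative minimum in $\Omega$. Thus $H_s=H_s'$ and $g_s=g_s'$.

It follows that $u_s'\circ u_s^{-1}$ is a local isometry off $u_s(\lambda)$. On the closure of each complementary region in the universal cover, it agrees with a global isometry. Lemma~\ref{lem:glue} finishes the proof.
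\end{proof}

\begin{remark}\label{rmk:def}
Our limits are piecewise harmonic stretch lines in the sense of \cite[Theorem 1.5]{PW}. This is needed only to match the two definitions.

First, $\rho$ is complete on $\Omega$ by Lemma~\ref{lem:flat}, and its total curvature is $-\Area(Y)$. By Huber's theorem \cite{Hub}, each component of $X$ is a compact Riemann surface with finitely many punctures. The maps $u_s|_\Omega$ are harmonic diffeomorphisms onto $Y(s)\setminus u_s(\lambda)$, with Hopf differentials $s\Phi$.

Next, the last proof shows that $u_s$ does not depend on the further subsequence used to construct it. So for $s<t$ the homeomorphism $u_t\circ u_s^{-1}$ is a limit of $\sqrt{t/s}$-Lipschitz maps. It stretches the leaves by exactly this factor. Off the lamination it stretches strictly less, since $g_t<\frac tsg_s$. These are the properties listed in \cite[Theorem 1.5]{PW}.

Finally, these properties determine the line. Any family that has them satisfies $k_s\to1$ at the punctures, by the decay estimate for \eqref{eq:natural} on large flat disks \cite[Section 3]{Min}. So the proof of Proposition~\ref{prop:rigid} applies to it.
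\end{remark}

\section{Convergence of harmonic map rays}\label{sec:conv}

This section proves Theorem~\ref{thm:conv}. Realize each $X_t$ on $S$ so that the identity $X_t\to Y=(S,g)$ is harmonic. Let $\Phi_t$ be its Hopf differential, with natural coordinates $x_t+iy_t$ and norm $\|\Phi_t\|=\int dx_t\,dy_t$. Let $\omega_t$ be the function $w_1$ of the pair $(X_t,\Phi_t)$. The area form of $g$ is
\begin{equation}\label{eq:dA}
dA=4\sinh\omega_t\cosh\omega_t\,dx_t\,dy_t .
\end{equation}

\subsection{A monotone quantity}
Let $\theta=\theta_{r,t}$ be the $g$-angle between the vertical directions of $\Phi_r$ and $\Phi_t$. Set
\[
b(t)=\int_S\tanh\omega_t\,dA,\qquad
D_{r,t}=1-\tanh\omega_r\tanh\omega_t-\frac{|\cos\theta|}{\cosh\omega_r\cosh\omega_t}.
\]
Since $(\tanh\omega,1/\cosh\omega)$ is a unit vector, $D_{r,t}\ge0$. Equality holds exactly where $\omega_r=\omega_t$ and the vertical directions agree. By \eqref{eq:natural}, the two complex structures agree at such points.

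\begin{lemma}\label{lem:mono}
If $0<t<r$, then $\int_S D_{r,t}\,dA\le b(t)-b(r)$.
\end{lemma}

\begin{proof}
At first let $r,t>0$ be arbitrary, and put $c(t)=4\|\Phi_t\|/t$. Let $T$ be the $\mathbb R$-tree dual to $\mu$. It is the horizontal leaf space of the lift of $\Phi_t$, with metric $|dy_t|/t$. Let $\pi_t:\widetilde S\to T$ be the projection, which takes vertical trajectories of $\Phi_t$ to geodesics. By equivariance, $d(\pi_r,\pi_t)\le C$ for some $C$. So along any vertical segment $\sigma$ of $\Phi_r$ of flat length $R$,
\[
\frac1t\int_\sigma|dy_t|\ge\frac Rr-2C .
\]
On the orientation double cover, the vertical flow of $\Phi_r$ is defined almost everywhere for all time and preserves $dx_r\,dy_r$. Average over the initial point of $\sigma$, divide by $R$, and let $R\to\infty$. This gives
\[
\int_S|dy_t(\partial_{y_r})|\,dx_r\,dy_r\ge\frac tr\|\Phi_r\| .
\]
By \eqref{eq:natural}, $|dy_t(\partial_{y_r})|=|\cos\theta|\sinh\omega_r/\sinh\omega_t$. Together with \eqref{eq:dA}, this yields
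\[
\int_S\frac{|\cos\theta|\,dA}{\cosh\omega_r\sinh\omega_t}\ge t\,c(r).
\]
From \eqref{eq:dA} we also get $\int_S\coth\omega_t\,dA=b(t)+t\,c(t)$. Therefore
\[
0\le\int_SD_{r,t}\,dA\le\int_SD_{r,t}\coth\omega_t\,dA\le b(t)-b(r)+t\big(c(t)-c(r)\big).
\]
Adding the same inequality with $r$ and $t$ exchanged gives $(t-r)(c(t)-c(r))\ge0$. So the last term above is nonpositive when $t<r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}
\begin{proof}
\textbf{Step 1: convergence.}
The surfaces $X_t$ diverge, since the foliations $t\mu$ do. By Proposition~\ref{prop:compact}, every sequence of times tending to infinity has a subsequence along which the rays converge to a Thurston geodesic. Take two such subsequences $t_n$ and $r_n$, with limit data $X,\Phi$ on $\Omega$ and $X',\Phi'$ on $\Omega'$.

By Lemma~\ref{lem:mono}, the positive function $b$ is nonincreasing. It therefore has a limit, and $\int D_{r_n,t_n}\,dA\to0$. The zeros of $\Phi$ are isolated, because $k_1\to1$ at the frontier of each component of $\Omega$. The same holds for $\Phi'$. Away from these zeros, $D_{r_n,t_n}$ converges locally uniformly on $\Omega\cap\Omega'$ to the corresponding expression for the limit data, which must then vanish. So $X=X'$ on $\Omega\cap\Omega'$. By Proposition~\ref{prop:rigid} the two limit paths agree, and the whole family converges.

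\smallskip
\textbf{Step 2: the support of $\mu$ lies in $\lambda$.}
Fix $s>1$, put $Y_t=\HR_{X_t,Y}(s)$, and let $\beta_t$ be the vertical foliation of $\Phi_t$. By \eqref{eq:natural}, the metric of $Y_t$ is at least $4s\,dx_t^2$. So $\ell_{Y_t}(\alpha)\ge2\sqrt s\,i(\alpha,\beta_t)$ for closed curves $\alpha$, and by continuity for measured laminations. In particular $\ell_{Y_t}(t\mu)\ge2\sqrt s\,\|\Phi_t\|$.

Straightening the leaves of a measured foliation or lamination does not increase its length. Since $2\cosh\omega\le2+\sinh^2\omega$, equation \eqref{eq:dA} gives
\[
\ell_Y(t\mu)\le\int_S2\cosh\omega_t\,dx_t\,dy_t\le2\|\Phi_t\|+\Area(Y).
\]
Dividing by $t$ and letting $t\to\infty$, we obtain $\ell_{Y(s)}(\mu)\ge\sqrt s\,\ell_Y(\mu)$. But $u_s$ is $\sqrt s$-Lipschitz, and $|du_s|<\sqrt s$ on $\Omega$. So the support of $\mu$ does not meet $\Omega$.

\smallskip
\textbf{Step 3: the maximal case.}
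If $\mu$ is maximal, then $\lambda$ is its support. Let $u$ be any Lipschitz $\sqrt s$-stretch of $\lambda$, and let $P$ be a complementary ideal triangle. Parametrize the sides of $P$ and of $u(P)$ by arclength, in the boundary orientation, starting from the points where the inscribed circle touches. On the $i$th side, $u$ has the form $x\mapsto\sqrt s\,x+a_i$.

As $x\to+\infty$, the point $x$ of side $i$ and the point $-x$ of side $i+1$ approach each other. So do their images, whence $a_i+a_{i+1}=0$. There are three sides, so all $a_i$ vanish. This applies both to $u_s$ and to Thurston's stretch map. Lemma~\ref{lem:glue} now gives $Y(s)=\SR_{Y,\mu}(s)$.
\end{proof}

\section{Harmonic stretch lines between hyperbolic surfaces}\label{sec:unique}

We now prove Theorem~\ref{thm:unique}. The approximating rays only pass near $Y$ and $Z$. So we must first move a competing map $Y\to Z$ to nearby surfaces without raising its Lipschitz constant.

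\subsection{Stability of Lipschitz maps}

\begin{lemma}\label{lem:excess}
Let $L>1$, and let $v:(S,g)\to(S,h)$ be an $L$-Lipschitz map of hyperbolic surfaces, homotopic to the identity. Let $g_n\to g$ and $h_n\to h$ be smoothly convergent hyperbolic metrics with $\ell_{h_n}(\gamma)\le L\ell_{g_n}(\gamma)$ for all $\gamma\in\pi_1(S)$. Define the \emph{excess} of $p,q\in\widetilde S$ by
\[
e_n(p,q)=d_{h_n}(v(p),v(q))-L\,d_{g_n}(p,q).
\]
Then $\sup_{p,q}e_n(p,q)\to0$.
\end{lemma}

\begin{proof}
We regard $e_n$ as a function of oriented $g_n$-geodesic segments. It is subadditive under subdivision. On segments of bounded length it converges uniformly to the excess for $g$ and $h$, which is nonpositive.

Let $\Lambda\subset S$ be the lamination of taut geodesics of $v$. On each minimal sublamination choose a pair of opposite tangent directions, and list them all as $\xi_1,\dots,\xi_m$. Every oriented leaf of $\Lambda$ passes arbitrarily close to some $\xi_i$ in the bundle of directions of $S$. Fix $\epsilon>0$.

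\smallskip
\textbf{Claim 1.} \emph{There are open neighborhoods $B_i$ of $\xi_i$ such that, for large $n$, a segment whose initial and final directions lie in the same $\overline{B_i}$ has excess at most $\epsilon$.}

Otherwise, along a subsequence, there are segments $[p_n,q_n]$ of excess greater than $\epsilon$ whose two end directions tend to $\xi_i$. Their lengths must tend to infinity. Lift $\xi_i$ to a direction $\xi$ at a point $p$ of a taut geodesic $\sigma$. Lift the segments so that their initial directions tend to $\xi$. Choose $\gamma_n\in\pi_1(S)$ so that the final directions of $\gamma_n^{-1}[p_n,q_n]$ also tend to $\xi$.

Then $\gamma_np$ and $\gamma_n^{-1}p$ tend to the two ends of $\sigma$, and hence so do the fixed points of $\gamma_n$. So the $h_n$-axis of $\gamma_n$ converges to the $h$-geodesic with these ends. That geodesic is $v(\sigma)$, which contains $v(p)$. Therefore
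\begin{align*}
d_{h_n}(v(p_n),v(q_n))&=d_{h_n}(v(p),\gamma_nv(p))+o(1)=\ell_{h_n}(\gamma_n)+o(1)\\
&\le L\ell_{g_n}(\gamma_n)+o(1)\le L\,d_{g_n}(p_n,q_n)+o(1).
\end{align*}
This is a contradiction.

\smallskip
\textbf{Claim 2.} \emph{For large $n$, a segment whose directions avoid $B=\bigcup B_i$ has excess at most $\epsilon$.}

There is $R$ such that no taut $g$-segment of length $R$ avoids $B$. Otherwise a limit of longer and longer such segments would be a leaf of $\Lambda$ avoiding $B$. By compactness, for large $n$ every $g_n$-segment of length $R$ that avoids $B$ has negative excess. Also, for large $n$ every segment of length at most $R$ has excess at most $\epsilon$. Cut the given segment into pieces of length $R$ and one shorter piece.

\smallskip
Now take any segment. Follow it until its direction first lies in some $\overline{B_i}$. From there, continue to the last time its direction lies in that same $\overline{B_i}$, and then repeat. No index occurs twice. This cuts the segment into at most $m$ pieces as in Claim~1 and at most $m+1$ pieces as in Claim~2. So its excess is at most $(2m+1)\epsilon$ for large $n$, and $m$ does not depend on $\epsilon$.
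\end{proof}

\subsection{Maximality of area}
For a positive semidefinite symmetric $2$-tensor $m$, write $\Area(U,m)=\int_U\sqrt{\det m}$. In conformal coordinates for any complex structure on $S$,
\begin{equation}\label{eq:amgm}
\Area(S,m)\le\frac12\int_S\tr\,m\;dx\,dy ,
\end{equation}
with equality when $m$ is conformal. If $m$ is the pullback of a metric by a map, the right side is the energy of that map.

\begin{proposition}\label{prop:max}
Take a limit as in Proposition~\ref{prop:compact}. Let $K=L^2>1$ and $Y(K)=(S,h)$. Let $v:Y\to Y(K)$ be $L$-Lipschitz, and smooth with $|dv|<L$ on an open set $U$. Then
\[
\Area(U,Kg-v^*h)\le\Area(\Omega,Kg-g_K).
\]
\end{proposition}

\begin{proof}
Put $g_n=g_{n,1}$, and represent $\HR_{X_n,\Phi_n}(K)$ by metrics $h_n\to h$. By Lemma~\ref{lem:H} we have $\ell_{h_n}\le L\ell_{g_n}$, so Lemma~\ref{lem:excess} applies.

Let $C\subset U$ be compact and nonempty, with preimage $\widetilde C\subset\widetilde S$. There are $r,\eta>0$ such that, for large $n$, the map $v$ is $(L-\eta)$-Lipschitz from $g_n$ to $h_n$ on each closed ball of radius $r$ centered in $\widetilde C$. Let $p,q\in\widetilde C$. If $d_{g_n}(p,q)\le r$, then $e_n(p,q)\le0$. If not, cutting $[p,q]$ at distance $r$ from $p$ gives $e_n(p,q)\le-\eta r+\sup e_n$, which is negative for large $n$. So $v|_{\widetilde C}$ is $L$-Lipschitz from $g_n$ to $h_n$. By Theorem~\ref{thm:GK}, it extends to an $L$-Lipschitz map $v_n:(S,g_n)\to(S,h_n)$ homotopic to the identity.

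The tensor $Kg_n-v_n^*h_n$ is positive semidefinite almost everywhere, and $dv_n=dv$ almost everywhere on $C$. Taking traces on $X_n$, we find
\begin{align*}
\Area(C,Kg_n-v^*h_n)&\le\frac12\int_S\tr(Kg_n-v_n^*h_n)\,dx\,dy\\
&\le\frac12\int_S\tr(Kg_n-g_{n,K})\,dx\,dy=\Area(S,Kg_n-g_{n,K}).
\end{align*}
The first inequality is \eqref{eq:amgm}. The second holds because the harmonic map $X_n\to(S,h_n)$ minimizes energy. The equality holds because $Kg_n-g_{n,K}$ is conformal.

Now $0\le Kg_n-g_{n,K}\le Kg_n$, and $\lambda$ has zero area. By dominated convergence, the right side tends to $\Area(\Omega,Kg-g_K)$. Let $n\to\infty$, and then let $C$ exhaust $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}
\begin{proof}
Write $Y=(S,g)$ and $Z=(S,h)$. Put $L=\exp\dth(Y,Z)>1$ and $K=L^2$.

\smallskip
\textbf{Step 1: existence.}
Composing harmonic maps with Lipschitz maps shows that $E(\cdot,Z)\le K\,E(\cdot,Y)$. Choose $K_n>K$ with $K_n\to K$. The function $K_nE(\cdot,Y)-E(\cdot,Z)$ is at least $(K_n-K)E(\cdot,Y)$, so it attains its minimum at some $X_n$. At this critical point $\Hopf(X_n,Z)=K_n\Hopf(X_n,Y)$. Thus $\HR_{X_n,Y}(K_n)=Z$.

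If $X_n$ had an accumulation point $X_\infty$, then $\HR_{X_\infty,Y}(K)=Z$. Lemma~\ref{lem:H} would then give a diffeomorphism $Y\to Z$ with Lipschitz constant less than $L$, which is impossible. So $X_n$ diverges, and Proposition~\ref{prop:compact} provides a harmonic stretch line with $Y(1)=Y$ and $Y(K)=Z$.

\smallskip
\textbf{Step 2: uniqueness.}
Take two harmonic stretch lines that pass through $Y$ and then $Z$. Parametrize both to be at $Y$ at time $1$, and apply Proposition~\ref{prop:compact} to sequences defining them. By part (i), both lines reach $Z$ at time $K$. We obtain $L$-Lipschitz maps $u_K,u_K':Y\to Z$. On the set $U=\Omega\cap\Omega'$, which has full area, the tensors
\[
m=Kg-u_K^*h,\qquad m'=Kg-(u_K')^*h
\]
are smooth Riemannian metrics, conformal for $X$ and $X'$ respectively.

Let $v(p)$ be the midpoint of $u_K(p)$ and $u_K'(p)$ in $\widetilde Z$. The distance function of the hyperbolic plane is convex. So $v$ is an equivariant $L$-Lipschitz map, and on $U$ it is smooth with $|dv(\xi)|\le\frac12(|du_K(\xi)|+|du_K'(\xi)|)$ for every tangent vector $\xi$. Hence
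\[
Kg-v^*h\ge\tfrac12(m+m')>0\quad\text{on }U .
\]
Apply Proposition~\ref{prop:max} to $v$, once for each line, and average:
\[
\Area\big(U,\tfrac12(m+m')\big)\le\tfrac12\Area(U,m)+\tfrac12\Area(U,m').
\]
For positive definite $2\times2$ matrices, Minkowski's determinant inequality states that
\[
\sqrt{\det(m+m')}\ge\sqrt{\det m}+\sqrt{\det m'},
\]
with equality only if $m$ and $m'$ are proportional. So they are proportional at every point of $U$. This means that $X=X'$ on $U$, and Proposition~\ref{prop:rigid} shows that the two lines coincide.
\end{proof}

\end{document}
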